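\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbf P}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Reg}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Wilks' Theorem and Confidence Regions\\ for Fr\'echet Means in CAT(0)-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first show that the infinitely many inequalities which characterise a Fr\'echet mean in an $m$-dimensional CAT(0)-space have, statistically, at most $m$ degrees of freedom. We then deduce that the empirical likelihood region for the mean, calibrated by $\chi^2_m$ exactly as in $\R^m$, has asymptotically at least its nominal coverage. Under a standardised moment condition, this holds with an explicit error, uniformly over all such spaces and all positions of the mean relative to their singularities. We also identify the limiting distribution of the likelihood ratio. The results apply to tree spaces and orthant spaces, at strata of every co-dimension.
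\end{abstract}

\section{Introduction}

A substantial limit theory now exists for sample Fr\'echet means on stratified spaces (cf.\ \cite{Hotz}, \cite{BLO}, \cite{BL} and \cite{MMT}). Much of it was prompted by the space of phylogenetic trees of \cite{BHV}, and its purpose is inference: one wishes to say, with prescribed confidence, where the mean tree lies. The limit theorems do not by themselves achieve this. As Barden and Le \cite{BL} showed for orthant spaces, a mean in a stratum of higher co-dimension is characterised by a continuum of inequalities, and the limiting distribution depends on the stratum and on which of those inequalities are equalities. Neither is known to the statistician, and both can be altered by an arbitrarily small change in the population. Accordingly, the confidence sets of \cite{Willis}, which rest on the central limit theorem, are designed for a mean in a top-dimensional stratum. Yet whether the mean tree is binary is often the question at issue (cf.\ \cite{Jaffe}).

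\vskip 6pt
Empirical likelihood tests a candidate point $x$ by asking how far the sample must be re-weighted to make $x$ its mean. On $\R^m$, Owen's version of Wilks' theorem \cite{Owen} says that the resulting statistic $W_n(x)$ converges, at the true mean, to $\chi^2_m$. This was extended to manifolds in \cite{KO}. Bharath, Le, Wood and Yan \cite{BLWY} extended it to open books, where the singularities have co-dimension one and there are finitely many constraints, and found three possible limits for a fixed population. They point to higher co-dimension as the next problem, and describe the route to a general theory on stratified spaces as unclear.

This paper gives such a theory for all separable CAT(0)-spaces of finite dimension. Its main conclusion, Theorem \ref{thm:cover}, is that the Euclidean calibration is valid at, and near, every singularity. If the space has dimension at most $m$, if $x^*$ is the population mean and if $t_{m,\alpha}$ is the upper $\alpha$-quantile of $\chi^2_m$, where $\alpha\le1/2$, then
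\[
\Prob\big(W_n(x^*)\le t_{m,\alpha}\big)\ \ge\ 1-\alpha-C\,m^5\,\eps\,(\log n)^3 .
\]
Here $C$ is an absolute constant and $\eps$ is a Lindeberg-type quantity. It is of order $n^{-1/2}$ for bounded non-degenerate data, and decays as a power of $n$ given a standardised moment of any order above two. The number of strata, their incidence relations and the distance of $x^*$ from the singular set do not appear. At a smooth point the calibration is asymptotically exact, so that nothing is paid there for validity elsewhere. Without the curvature condition the conclusion fails, even for two-dimensional unions of orthants.

The general theory of moment inequalities (cf.\ \cite{AG} and \cite{CCK}) does not give this, since its bounds depend on the number of inequalities. After setting out the problem in Section 2, we replace counting by two applications of Helly's theorem. In Section 3 we show that the constraints which are nearly equalities lie close to an $m$-dimensional space of functions. This is a quantitative counterpart of the linear behaviour found, in the case of exact equality, in Section 6 of \cite{BL} and in the tangential collapse used in \cite{MMT}. In Section 4 we show that the most violated constraint can be recovered, approximately, from $m$ of the observations. The idea there is that of sample compression \cite{FW}, in the form in which Helly's theorem provides it for random convex programmes on $\R^m$ \cite{CC}.

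The remainder of the paper draws the statistical consequences. Section 5 proves the coverage bound. In Section 6 we approximate $W_n(x^*)^{1/2}$, again uniformly, by the distance from a Gaussian vector to a convex subset of $\R^m$, and deduce that the limit of $W_n(x^*)$ for a fixed population is a mixture of $\chi^2_0,\dots,\chi^2_m$. Section 7 shows that the regions are small: they shrink at the rate $n^{-1/2}$, inherit the stickiness of the mean and, up to a factor depending on $m$ and $\alpha$ in the sample size, exclude false values as soon as any valid method can.

\vskip 6pt
Confidence regions of other kinds are available in general metric spaces (cf.\ \cite{TK}, \cite{COIN} and, for mean sets, \cite{Miy}). In particular, sample splitting gives uniformly valid regions in great generality \cite{TK}. What is new here is that the classical full-sample region, with its classical critical value, is itself uniformly valid. We need slightly more than the two moments assumed in \cite{BLWY}, and we do not claim that our powers of $m$ and $\log n$ are the best possible.

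\section{CAT(0)-spaces and empirical likelihood}

Throughout, $X$ is a complete separable CAT(0)-space of dimension at most $m$, where $m\ge1$. By this we mean that every compact subset of $X$ has covering dimension at most $m$. Examples are the orthant spaces of \cite{BL}, tree spaces, countable CAT(0) cube complexes of finite dimension and Hadamard manifolds. Neither local compactness nor a stratification is assumed. The sample size $n$ is at least $3$, and $C$ denotes an absolute constant whose value may change from line to line.

The dimension will be used only through the following result (\cite{Ivanov}, Theorem 1.1; see also \cite{Kleiner}, Proposition 5.3).

\vskip 6pt
\noindent\textbf{Helly's theorem.} \textit{A finite family of convex sets in a ${\rm CAT}(0)$-space of dimension at most $m$ has a common point if every subfamily of at most $m+1$ sets has one.}

\vskip 6pt
A probability measure $\nu$ on $X$ with finite second moment has a unique Fr\'echet mean, the minimiser of $x\mapsto\frac12\int d(x,\xi)^2d\nu(\xi)$ (cf.\ \cite{Sturm}). Write $T_x$ for the completed tangent cone at $x$, $o$ for its cone point and $\langle v,u\rangle=|v||u|\cos\angle(v,u)$ for its inner product. The logarithm map $\log_x:X\to T_x$ sends $\xi$ to the initial tangent vector, of length $d(x,\xi)$, of the geodesic from $x$ to $\xi$. It is $1$-Lipschitz. The following facts are standard; for orthant spaces, $(iii)$ is the criterion underlying Theorem 3 of \cite{BL}.

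\begin{lemma}\label{lem:cone}
For every $x\in X$,
\begin{enumerate}
\item[$(i)$] $T_x$ is a complete separable ${\rm CAT}(0)$-space of dimension at most $m$;
\item[$(ii)$] for $u\in T_x$, the function $v\mapsto\langle v,u\rangle$ is concave, positively homogeneous and $|u|$-Lipschitz;
\item[$(iii)$] $x$ is the Fr\'echet mean of $\nu$ if and only if $\int\langle v,\log_x\xi\rangle\,d\nu(\xi)\le0$ for all $v\in T_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The cone is CAT(0) by Theorem II.3.19 of \cite{BH}. It is separable since the multiples of the vectors $\log_x\xi$ are dense. By Theorem A of \cite{Kleiner}, on spaces with curvature bounded above our dimension equals the geometric dimension, which by its definition drops by at least one on passing to a space of directions. A compact subset of $T_x$ is covered by $o$ and countably many products of an interval with a compact set of directions, and so has dimension at most $m$.

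$(ii)$ For $|u|=1$ we have $-\langle v,u\rangle=\lim_{s\to\infty}\{d(v,su)-s\}$, a limit of convex $1$-Lipschitz functions.

$(iii)$ Along a geodesic leaving $x$ with velocity $v$, the convex function $\frac12d(\cdot,\xi)^2$ has initial derivative $-\langle v,\log_x\xi\rangle$ (\cite{BH}, Corollary II.3.6). Its difference quotients are monotone, so that we may differentiate under the integral. The claim follows from convexity and the density of such $v$.
\end{proof}

From now on, $\mu$ is a probability measure on $X$, not a point mass, with finite second moment and Fr\'echet mean $x^*$, and $\xi_1,\dots,\xi_n$ are independent with distribution $\mu$.

\begin{definition}\label{def:el}
The empirical likelihood ratio statistic at $x\in X$ is
\[
W_n(x)=\inf\Big\{-2\sum_{i=1}^n\log w_i\Big\},
\]
where the infimum is over all positive $w_1,\dots,w_n$ with sum $n$ for which $x$ is the Fr\'echet mean of the measure with mass $w_i/n$ at $\xi_i$, and $\inf\emptyset=\infty$. The associated confidence region is $\Reg_{n,\alpha}=\{x\in X\mid W_n(x)\le t_{m,\alpha}\}$, where $\Prob(\chi^2_m>t_{m,\alpha})=\alpha$.
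\end{definition}

This agrees with \cite{Owen} on $\R^m$ and with \cite{BLWY} on open books. For $v\in T_{x^*}$, we call
\[
f_v(\xi)=\langle v,\log_{x^*}\xi\rangle
\]
a \textit{score} of $\mu$. We write $Pf$ for the expectation of a function $f$ of one observation, $\|f\|$ for its $L^2$-norm and $P_nf$ for its sample average.

\begin{definition}\label{def:D}
The standardised distance of $\xi$ from $x^*$ is
\[
D(\xi)=\sup\{|f_v(\xi)|\mid v\in T_{x^*},\ \|f_v\|=1\}.
\]
A number $\eps>0$ is a Lindeberg bound for $(\mu,n)$ if $P\big(D^21_{\{D>\eps\sqrt n\}}\big)\le\eps^3$.
\end{definition}

On $\R^m$, $D$ is the Mahalanobis distance. In general $D\le d(x^*,\cdot)/\lambda$, where $\lambda=\inf_{|v|=1}\|f_v\|$, and $\lambda>0$ is the analogue of a non-singular covariance matrix. If $D$ is bounded by $b$, then $b/\sqrt n$ is a Lindeberg bound. If $PD^q<\infty$ for some $q>2$, then so is
\begin{equation}\label{eq:epsq}
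\eps=\big(n^{1-q/2}\,PD^q\big)^{1/(q+1)}.
\end{equation}

In order to truncate, we isolate the properties of the scores that we need.

\begin{definition}\label{def:family}
Let $T$ be a complete separable ${\rm CAT}(0)$ cone of dimension at most $m$. A score family on a standard probability space $(\Omega,P)$ is a family of square integrable functions $f_v$, $v\in T$, not all zero, such that $Pf_v\le0$ for all $v$ and such that $v\mapsto f_v(\omega)$ is continuous, concave and positively homogeneous for each $\omega$. It is $b$-bounded if $|f_v(\omega)|\le b\|f_v\|$ for all $v$ and $\omega$. For a sample $\xi_1,\dots,\xi_n$ from $P$, its statistic is
\begin{equation}\label{eq:W}
W=\inf\Big\{-2\sum_i\log w_i\ \Big|\ w_i>0,\ \sum_iw_i=n,\ \sum_iw_if_v(\xi_i)\le0\ \text{ for all }v\Big\}.
\end{equation}
\end{definition}

By Lemma \ref{lem:cone}, the scores of $\mu$ form a score family with statistic $W_n(x^*)$. Two consequences of the definition will be used repeatedly. Firstly,
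\begin{equation}\label{eq:dom}
\textit{any finite sum of scores is pointwise at most some score,}
\end{equation}
since $f_v+f_{v'}\le f_{2u}$ when $u$ is the midpoint of $v$ and $v'$. Secondly, if $f$ is a score with $f(\xi_i)>-1$ for all $i$, then
\begin{equation}\label{eq:weak}
W\ge2\sum_i\log(1+f(\xi_i)),
\end{equation}
since admissible weights satisfy $\sum\log\{w_i(1+f(\xi_i))\}\le\sum\{w_i(1+f(\xi_i))-1\}\le0$. Sets defined by quantifying over $T$ are measurable for the completed probability measures, by the measurable projection theorem, and we use those completions without further comment.

The next lemma truncates the scores without disturbing either their concavity or the signs of their expectations.

\begin{lemma}\label{lem:trunc}
Let $\eps\le1/4$ be a Lindeberg bound for $(\mu,n)$. On an extension of $(X,\mu)$ there is a $2\eps\sqrt n$-bounded score family $(\tilde f_v)$ such that
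\[
P\tilde f_v=(1-\eps/n)Pf_v,\qquad\|\tilde f_v-f_v\|\le\sqrt\eps\,\|f_v\|,
\]
and whose statistic equals $W_n(x^*)$ with probability at least $1-2\eps$.
\end{lemma}

\begin{proof}
By separability, after discarding a null set we have $|f_v|\le D\|f_v\|$ for all $v$, including those with $\|f_v\|=0$. Let $A=\{D>\eps\sqrt n\}$ and $\phi(v)=P(f_v1_A)$. Then $\mu(A)\le\eps/n$, and $\phi$ is continuous, concave and homogeneous, with $|\phi(v)|\le\eps^2n^{-1/2}\|f_v\|$. Attach to each observation an independent coin which shows heads with probability $p=\eps/n$. Put $\tilde f_v=f_v1_{X\setminus A}$ on tails and $\tilde f_v=(1-p)\phi(v)/p$ on heads. Then $P\tilde f_v=(1-p)Pf_v$, $|\tilde f_v|\le\eps\sqrt n\|f_v\|$ and
\[
\|\tilde f_v-f_v\|^2\le\{\eps^3+2p(\eps^2n+1)\}\|f_v\|^2\le\eps\|f_v\|^2 .
\]
In particular $\|f_v\|\le2\|\tilde f_v\|$. The two statistics agree unless some observation lies in $A$ or some coin shows heads.
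\end{proof}

\section{The dimension of the nearly critical scores}

In this section and the next we fix $n$ and a $b$-bounded score family, and write $b=\eps\sqrt n$. Necessarily $b\ge1$, so that $\eps\ge n^{-1/2}$. We adjoin to $\Omega$ $m$ independent random signs, on which the scores do not depend.

The following inequality says that $m+1$ scores with small expectations must be nearly linearly dependent.

\begin{lemma}\label{lem:helly}
Let $f_1,\dots,f_{m+1}$ be scores, and let $u_1,\dots,u_{m+1}$ be bounded functions such that $P(u_jf_k)$ is $1$ for $j=k$ and $0$ otherwise. Then
\[
2\,\max_k|Pf_k|\ \sum_j\|u_j\|_\infty\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
Put $a=\max_k|Pf_k|$, $M_j=\|u_j\|_\infty$ and $M=\sum_jM_j$, and let $f_k=f_{v_k}$. Consider the $m+2$ subsets of $T$
\begin{align*}
A_0&=\big\{v\mid P\big((M+\textstyle\sum_ju_j)f_v\big)\ge1-Ma\big\},\\
A_j&=\big\{v\mid P\big((M_j-u_j)f_v\big)\ge-M_ja\big\},\qquad1\le j\le m+1.
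\end{align*}
The factors multiplying $f_v$ are non-negative, so that these sets are convex. The cone point lies in every $A_j$ with $j\ne0$, and $v_k$ lies in every $A_j$ with $j\ne k$. By Helly's theorem, some $v$ lies in all of them. Adding the $m+2$ inequalities gives $0\ge2M\,Pf_v\ge1-2Ma$.
\end{proof}

\begin{definition}\label{def:frame}
$\U$ denotes the set of unit scores, those with $\|f\|=1$. The drift of $f\in L^2$ is $\delta(f)=-\sqrt n\,Pf$, and $\bar f=f-Pf$. A frame is an orthonormal system $e=(e_1,\dots,e_m)$ of functions with mean zero. Relative to a frame, we write
\[
\beta_f=P(fe)\in\R^m,\qquad r_f=\bar f-\beta_f\cdot e,\qquad\sigma_f=\|r_f\|.
\]
\end{definition}

A score has non-negative drift, and it is the unit scores of moderate drift whose sample averages may be positive. We approximate these by frames in two ways. The first will give the distribution of $W$. The second, which locates the level of drift below which fewer than $m$ dimensions are needed, will give the sharper bound on coverage.

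\begin{proposition}\label{prop:frame}
Let $R>0$ and $0<\eta\le1$ satisfy $8m^2R\eps\le\eta^2$.
\begin{enumerate}
\item[$(i)$] There is a frame with $|e|\le3mb/\eta$ such that $\sigma_f\le4\eta$ for all $f\in\U$ with $\delta(f)\le R$.
\item[$(ii)$] There are a frame with $|e|\le3mb/\eta$ and a number $\delta_*\in[0,\infty]$ such that, for all $f\in\U$ with $\delta(f)\le R$,
\begin{equation}\label{eq:resid}
\sigma_f^2\le64\,m^2\eta^{-2}\eps\,\{\delta(f)+\delta_*+\eps\}
\end{equation}
and, if also $\delta(f)<\delta_*$, then $\sigma_f\le4\eta$ and $|P(fe_m)|\le4\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the maximal volume argument familiar from the construction of Auerbach bases. For $0<\delta\le R$, let $E_\delta=\{\bar f\mid f\in\U,\ \delta(f)\le\delta\}$. Its members have norm at most $1$ and are bounded by $2b$. To a $k$-tuple from $E_\delta$, $0\le k\le m$, assign the $k$-dimensional volume of the parallelepiped that it spans in $L^2$, divided by $(2\eta)^k$; the empty tuple has value $1$. Choose a tuple $g_1,\dots,g_k$ whose value is at least half of the supremum. Let $V_\delta$ be its span, and $g_1^*,\dots,g_k^*$ the dual basis of $V_\delta$.

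Comparison with the tuple obtained by deleting $g_j$ shows that $g_j$ is at distance at least $\eta$ from the span of the others. Thus $\|g_j^*\|\le1/\eta$ and so, pointwise,
\begin{equation}\label{eq:sup}
|u|\le(2mb/\eta)\,\|u\|\qquad\text{for all }u\in V_\delta .
\end{equation}
Replacing $g_j$ by $\bar f\in E_\delta$ multiplies the volume by at least $|P(fg_j^*)|$, so that $|P(fg_j^*)|\le2$. If $k<m$, appending $\bar f$ shows that
\begin{equation}\label{eq:near}
\dist(\bar f,V_\delta)\le4\eta\qquad\text{for all }\bar f\in E_\delta .
\end{equation}

Suppose that $k=m$, and take any $f\in\U$ with $\delta(f)\le R$. Put $c_j=P(fg_j^*)$, $A=1+\sum|c_j|$, $r=\bar f-\sum c_jg_j$ and $\sigma=\|r\|=\dist(\bar f,V_\delta)$. Then $|r|\le2bA$. If $\sigma>0$, the functions
\[
u_j=g_j^*-c_jr/\sigma^2\quad(j\le m),\qquad u_{m+1}=r/\sigma^2
\]
are biorthogonal to $g_1,\dots,g_m,\bar f$ and, having mean zero, also to the corresponding uncentred scores. Lemma \ref{lem:helly} and \eqref{eq:sup} give, with $\delta'=\max\{\delta,\delta(f)\}$,
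\[
1\le4\eps\delta'\big(m^2/\eta^2+A^2/\sigma^2\big).
\]
The first term on the right is at most $1/2$ by hypothesis, so that $\sigma^2\le8A^2\eps\delta'$. If $\bar f\in E_\delta$, then $A\le3m$ and $\sigma\le3\eta$. Hence \eqref{eq:near} also holds when $k=m$. For general $f$ we have $A\le2m/\eta$, and so
\begin{equation}\label{eq:full}
\dist(\bar f,V_\delta)^2\le32\,m^2\eta^{-2}\eps\max\{\delta,\delta(f)\}\qquad\text{when }\dim V_\delta=m .
\end{equation}

An orthonormal basis of any $V_\delta$, completed if necessary by random signs, is a frame, and $|e|\le3mb/\eta$ by \eqref{eq:sup}. Taking $\delta=R$ proves $(i)$.

For $(ii)$ there are three cases. If $\dim V_R<m$, take the same frame, with $e_m$ a random sign, and $\delta_*=\infty$. If $\dim V_\delta=m$ for all $\delta=2^{-i}R$, $i\ge0$, take a basis of $V_\delta$ for one such $\delta\le\eps$, and $\delta_*=0$. Otherwise, there is $\delta\le R$ with $\dim V_\delta=m>\dim V_{\delta/2}$. Then take $\delta_*=\delta/2$ and an orthonormal basis of $V_\delta$ whose last member is orthogonal to $V_{\delta/2}$. In each case the assertions follow from \eqref{eq:near} and \eqref{eq:full}.
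\end{proof}

\section{Compression and linearisation}

Proposition \ref{prop:frame} makes each residual $r_f$ small, but says nothing about their number. There is no bound, in terms of $m$, on the usual combinatorial complexity of the scores.

\begin{example}
Take axes $u_1,\dots,u_k$ and one further axis $u_A$ for each $A\subseteq\{1,\dots,k\}$, and include the quadrant spanned by $u_i$ and $u_A$ whenever $i\in A$. The link of the origin is a bipartite graph, so that this is a two-dimensional CAT(0) orthant space. At the origin, $\langle u_A,u_i\rangle$ is $0$ for $i\in A$ and $-1$ otherwise. Thus the functions $\langle v,\cdot\rangle$ shatter $k$ points, where $k$ is arbitrary.
\end{example}

Instead, we use a finite set of scores selected by the sample. Let $L=m\log n$ and $G=n^{-5}\mathbb Z\cap[-n,n]$. For $J\subseteq\{1,\dots,n\}$ with $|J|\le m$ and $z\in G^J$, let $v(J,z)$ be the unique point nearest to $o$ of the closed convex set
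\[
\{v\in T\mid f_v(\xi_i)\ge z_i\text{ for all }i\in J\},
\]
or $o$ if that set is empty. It depends only on the observations indexed by $J$. The number of pairs $(J,z)$ is at most $(1+n|G|)^m\le\exp(9L)$.

\begin{lemma}\label{lem:compress}
Let $z\in G^n$. If some $v$ satisfies $f_v(\xi_i)\ge z_i$ for all $i\le n$, then one of the points $v(J,z|_J)$ does.
\end{lemma}

\begin{proof}
Let $v$ be the solution nearest to $o$. If $v=o$, take $J=\emptyset$. Otherwise the open ball about $o$ of radius $|v|$ and the $n$ convex sets $\{u\mid f_u(\xi_i)\ge z_i\}$ have no common point. By Helly's theorem, the same is true of some subfamily of at most $m+1$ of these sets. That subfamily must include the ball and, if $J$ indexes its other members, then $v=v(J,z|_J)$.
\end{proof}

Now fix a frame with $|e|\le\eps'\sqrt n$, where $\eps'\ge\eps$, and a non-random set $\V_0\subseteq\U$ with at most $\exp(9L)$ members. Let $\V$ consist of $\V_0$ together with the normalisations of the non-zero scores $f_{v(J,z)}$, and put $S=\sqrt n\,P_ne$.

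\begin{lemma}\label{lem:dev}
There is an absolute constant $C_0\ge1$ with the following property. If $\eps'L\le1$ then, with probability at least $1-2/n$, we have $|S|\le C_0\sqrt L$ and, for all $f\in\V$,
\begin{align}
\big|\sqrt n\,P_nf-\{\beta_f\cdot S-\delta(f)\}\big|&\le C_0\big(\sigma_f\sqrt L+\eps'L\big),\label{eq:lin}\\
|P_nf^2-1|&\le C_0\,\eps\sqrt L.\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
By Bernstein's inequality, a sum of at most $n$ independent centred variables, each bounded by $a$ and with variance at most $\sigma^2$, has modulus at most $\sigma\sqrt{2ns}+as$, except with probability $2\exp(-s)$. The left side of \eqref{eq:lin} is $|\sqrt nP_nr_f|$, and $|r_f|\le3\eps'\sqrt n$. The function $f^2-1$ is centred, is bounded by $b^2$ and has variance at most $b^2$.

If $f$ arises from $(J,z)$, condition on the observations indexed by $J$. This fixes $f$, and we apply Bernstein's inequality, with $s=12L$, to the sums of $r_f$ and of $f^2-1$ over the other observations. The at most $m\le L$ omitted terms are controlled by the uniform bounds. For $f\in\V_0$ no conditioning is needed. Since $\eps\sqrt L\le1$, this gives \eqref{eq:lin} and \eqref{eq:quad} for all $f\in\V$, except with probability $8\exp(-3L)$. Finally, apply the inequality with $s=3\log n$ to each coordinate of $S$, noting that $m\le1/\eps\le\sqrt n$.
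\end{proof}

We call the event in Lemma \ref{lem:dev} the \textit{good event} and, for the rest of the paper, take
\[
R=3C_0\sqrt L .
\]
Note that $R$ does not depend on the frame. On the good event, $\sqrt nP_nf\le R-\delta(f)$ for all $f\in\V$. Thus, only members of $\V$ with $\delta(f)\le R$ contribute to
\[
M=\max\big(\{0\}\cup\{\sqrt n\,P_nf\mid f\in\V\}\big),
\]
and $M\le R$. This finite maximum determines the statistic.

\begin{proposition}\label{prop:lin}
If $\eps'L\le1/(60C_0)$ then, on the good event, $|\sqrt W-M|\le C\eps L$.
\end{proposition}

\begin{proof}
The hypothesis gives $R\eps\le1/20$, and $|P_nf^2-1|\le R\eps$ on $\V$. Suppose that $M>0$ is attained at $f$, and apply \eqref{eq:weak} to the score $Mf/\sqrt n$. Its values are bounded by $R\eps$, their sum over the sample is $M^2$, and the sum of their squares is at most $M^2(1+R\eps)$. Expanding the logarithm gives $W\ge M^2(1-CR\eps)$, and so $\sqrt W\ge M-CR^2\eps$.

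For the opposite inequality we construct admissible weights. By \eqref{eq:dom},
\[
\mathcal C=\{y\in\R^n\mid\text{for some }v,\ y_i\le f_v(\xi_i)\text{ for all }i\}
\]
is a convex cone. Let $y^*$ be the point of its closure nearest to $\mathbf1=(1,\dots,1)$, and put $w=\mathbf1-y^*$. Then $w\cdot y\le0$ for all $y\in\mathcal C$, and $|y^*|^2+|w|^2=n$. Choose $z\in G^n$ with $y_i^*-n^{-5}\le z_i<y_i^*$. Then $z\in\mathcal C$ and so, by Lemma \ref{lem:compress}, there is $v=v(J,z|_J)$ such that $y_i=f_v(\xi_i)\ge z_i$ for all $i$.

Let $\rho(s)=2s-s^2$ for $s\le1$ and $\rho(s)=1$ for $s\ge1$. This function is concave and non-decreasing, so that
\begin{equation}\label{eq:rho}
\sum_i\rho(y_i)\ge\sum_i\rho(z_i)\ge n-|\mathbf1-z|^2\ge|y^*|^2-3n^{-4}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\max_i|y_i|\le5R\eps\qquad\text{and}\qquad\sum_i\rho(y_i)\le M^2/(1-R\eps).
\end{equation}
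This is clear if $f_v=0$. Otherwise $f_v=s_0f/\sqrt n$, with $f\in\V$ and $s_0>0$. The function $\psi(s)=\sum_i\rho(sf(\xi_i)/\sqrt n)$ is concave, vanishes at $0$ and, for $0\le s\le5R$, satisfies
\[
\psi(s)=2s\sqrt n\,P_nf-s^2P_nf^2\le2sM-s^2(1-R\eps).
\]
Hence $\psi(5R)<-1$ and, by concavity, $\psi(s)<-1$ for all $s\ge5R$. By \eqref{eq:rho}, $s_0<5R$, and \eqref{eq:claim} follows.

In particular, $\sum\rho(y_i)=n-|\mathbf1-y|^2$. Since $y\in\mathcal C$, the defining property of $y^*$ and \eqref{eq:rho} give
\[
|y-y^*|^2\le|\mathbf1-y|^2-|\mathbf1-y^*|^2\le3n^{-4}.
\]
Thus $\max_i|y_i^*|\le6R\eps<1/2$. The $w_i$ are therefore positive and, when rescaled to have sum $n$, are admissible in \eqref{eq:W}. Consequently
\[
W\le-2\sum_i\log w_i+2n\log\frac{\sum_iw_i}{n}\le2\sum_i(w_i-1-\log w_i)\le|y^*|^2(1+CR\eps).
\]
By \eqref{eq:rho} and \eqref{eq:claim}, $|y^*|^2\le M^2/(1-R\eps)+3n^{-4}$, so that $\sqrt W\le M+CR^2\eps$.
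\end{proof}

It remains to replace $S$ by a standard Gaussian vector $Z$ in $\R^m$. Bentkus \cite{Bentkus} proved that, for a normalised sum $S$ of $n$ independent copies of a centred vector $e$ with identity covariance, the probabilities of any convex set under $S$ and $Z$ differ by at most $Cm^{1/4}n^{-1/2}P|e|^3$. For our frame $P|e|^3\le m\eps'\sqrt n$, and so
\begin{equation}\label{eq:BE}
|\Prob(S\in A)-\Prob(Z\in A)|\le Cm^{5/4}\eps'\qquad\text{for all convex }A\subseteq\R^m .
\end{equation}

\section{The coverage of the confidence regions}

We can now prove the main result.

\begin{theorem}\label{thm:cover}
Let $X$ be a complete separable ${\rm CAT}(0)$-space of dimension at most $m$, let $\mu$ have Fr\'echet mean $x^*$, and let $\eps$ be a Lindeberg bound for $(\mu,n)$. Then, for all $0<\alpha\le1/2$,
\[
\Prob(x^*\in\Reg_{n,\alpha})\ \ge\ 1-\alpha-C\,m^5\,\eps\,(\log n)^3,
\]
where $C$ is an absolute constant.
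\end{theorem}

By \eqref{eq:epsq}, for any $q>2$ and $K<\infty$ the error tends to zero uniformly over all pairs $(X,\mu)$ with $\dim X\le m$ and $PD^q\le K$. If $D\le b$, it is at most $Cm^5b\,n^{-1/2}(\log n)^3$. The power of $n$ cannot be improved in general: for a fair coin on the real line, the lattice structure already produces a shortfall of order $n^{-1/2}$ for suitable $\alpha$. The bound is necessarily one-sided, since $W_n(x^*)$ may vanish with probability tending to one at a sticky mean.

The residuals in \eqref{eq:resid} can be as large as $\sqrt\eps$. The proof reaches the order $\eps$ by observing that, whenever they are large, the drift makes the test conservative in at least half of all directions, and by an amount that outweighs them.

\begin{proof}
Put $\eta=c_1/L$, where $c_1$ is a small absolute constant to be fixed below. Since $m^5(\log n)^3=m^2L^3$, we may assume that $m^2L^3\eps$ is smaller than any prescribed absolute constant, the assertion being otherwise trivial. By Lemma \ref{lem:trunc}, after doubling $\eps$, it suffices to treat the statistic $W$ of an $\eps\sqrt n$-bounded family. Take the frame and the number $\delta_*$ of Proposition \ref{prop:frame}$(ii)$, with $\eps'=3m\eps/\eta$ and $\V_0=\emptyset$. The hypotheses of Propositions \ref{prop:frame} and \ref{prop:lin} then hold. Write $\Delta$ for a sufficiently large absolute multiple of $m^2L^3\eps$.

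Suppose that the good event occurs, and let $f\in\V$ have $\delta(f)\le R$. By \eqref{eq:resid} and the inequality of the arithmetic and geometric means, the right side of \eqref{eq:lin} is at most $\{\delta(f)+\delta_*\}/16+\Delta/2$. Hence
\[
\sqrt n\,P_nf-\Delta/2\le
\begin{cases}
|S|-\delta_*/2&\text{if }\delta(f)\ge\delta_*,\\
|S|+\delta_*/8&\text{if }\delta(f)<\delta_* .
\end{cases}
\]
Write $z'$ for the vector of the first $m-1$ coordinates of $z\in\R^m$. In the second case, the last assertion of Proposition \ref{prop:frame} also gives
\[
\sqrt n\,P_nf-\Delta/2\le|S'|+4\eta|S|+4C_0\eta\sqrt L\le|S'|+\gamma_0,\qquad\text{where }\gamma_0=3\eta R .
\]
Put $\gamma=\min\{\gamma_0,\delta_*/8\}$. By Proposition \ref{prop:lin}, on the good event,
\begin{equation}\label{eq:Psi}
\sqrt W\le\Psi(S)+\Delta,\qquad\Psi(z)=\max\big\{|z|-4\gamma,\ \min\{|z'|+\gamma_0,\,|z|+\gamma\}\big\}.
\end{equation}

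Let $t=\sqrt{t_{m,\alpha}}$. Since $\alpha\le1/2$, Chernoff's bound gives $t\ge\sqrt m/4$. On the good event $\sqrt W\le2R$, so we may assume that $t\le2R$. We may also assume that $\Delta\le1/20$, so that $s=t-\Delta\ge\sqrt m/5$. We claim that
\begin{equation}\label{eq:gauss}
\Prob(\Psi(Z)\le s)\ge\Prob(|Z|\le s).
\end{equation}

The direction $\theta=Z/|Z|$ is independent of $|Z|$. With probability at least $1/2$ we have both $Z_m^2\ge1/16$ and $|Z|^2\le4m$, and therefore $|\theta'|\le1-1/(128m)$. Since $\gamma_0\le9C_0c_1/\sqrt m$, we have $5\gamma_0\le s/(128m)$ if $c_1$ is small. For directions satisfying this bound on $|\theta'|$, it follows that $\Psi(Z)\le s$ whenever $|Z|\le s+4\gamma$. In every direction, $\Psi(Z)\le s$ whenever $|Z|\le s-\gamma$. So, if $F$ is the distribution function of $|Z|$,
\[
\Prob(\Psi(Z)\le s)\ge\tfrac12F(s+4\gamma)+\tfrac12F(s-\gamma).
\]
The logarithmic derivative of the density $F'$ is $(m-1)/r-r$. This is bounded in modulus by $CR$ on $[s-\gamma,s+4\gamma]$, an interval of length at most $15\eta R$. As $\eta R^2=9C_0^2c_1$, we can fix $c_1$ so that the density varies by at most a factor $2$ on that interval. Then $F(s+4\gamma)-F(s)\ge F(s)-F(s-\gamma)$, which proves \eqref{eq:gauss}.

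Finally, $\{\Psi\le s\}$ is the union of the two convex sets $\{|z|\le s-\gamma\}$ and $\{|z|\le s+4\gamma,\ |z'|\le s-\gamma_0\}$. Apply \eqref{eq:BE} to these and to their intersection. Since $F'$ is bounded by an absolute constant, \eqref{eq:Psi} and \eqref{eq:gauss} give
\[
\Prob(\sqrt W\le t)\ge F(t-\Delta)-Cm^{5/4}\eps'-2/n\ge1-\alpha-Cm^2L^3\eps. \qedhere
\]
\end{proof}

In tree space, one may therefore reject a hypothesis about the topology of the mean tree whenever $\Reg_{n,\alpha}$ misses the corresponding union of strata, and do so simultaneously for all such hypotheses.

The curvature condition is essential. The following space satisfies all the requirements for an orthant space in \cite{BL} except the flag condition, which is the one that ensures the CAT(0)-property.

\begin{example}
For $k\ge3$, let $X$ be the union of the coordinate $2$-planes in $\R^k$, with its intrinsic metric, and let $\mu$ be uniform on the $2k$ points $\pm u_i$, where $u_1,\dots,u_k$ is the standard basis. Intrinsic distances are at least the Euclidean ones, with equality between any two points on the axes. Hence the origin is the Fr\'echet mean of any measure on the $\pm u_i$ with Euclidean mean zero. Conversely, moving along each axis shows that the origin is a Fr\'echet mean of no other measure on these points. So $W_n(x^*)$ is the Euclidean statistic of $\R^k$, and converges to $\chi^2_k$, although $X$ has dimension $2$. Thus no critical value depending only on the dimension is valid for such spaces.
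\end{example}

\section{The limiting distribution of the likelihood ratio}

\subsection{A uniform approximation}

When the mean is near a singularity, the distribution of $W_n(x^*)$ need not be close to its eventual limit. Nevertheless, it always has the following approximate form.

\begin{theorem}\label{thm:approx}
Under the hypotheses of Theorem $\ref{thm:cover}$, there is a closed convex set $N\subseteq\R^m$, containing the origin and depending on $\mu$ and $n$, such that for all $t$
\[
\Prob\big(\dist(Z,N)\le t-\Delta\big)-\Delta\le\Prob\big(W_n(x^*)^{1/2}\le t\big)\le\Prob\big(\dist(Z,N)\le t+\Delta\big)+\Delta,
\]
where $Z$ is standard Gaussian in $\R^m$ and $\Delta=Cm^2\eps^{1/2}\log n$.
\end{theorem}

\begin{proof}
Note that $\Delta=CmL\sqrt\eps$. As before, we may assume that this is small and that the family is $\eps\sqrt n$-bounded. Take the frame of Proposition \ref{prop:frame}$(i)$ with $\eta=m\sqrt{8R\eps}$. Since $R\ge3$, we may take $\eps'=\sqrt\eps$. Define
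\begin{equation}\label{eq:h}
h(z)=\sup_{f\in\U}\{\beta_f\cdot z-\delta(f)\}_+,\qquad N=\{z\in\R^m\mid h(z)=0\}.
\end{equation}
The function $h$ is convex and $1$-Lipschitz, and $h(0)=0$. Hence $N$ is closed and convex, $0\in N$ and $h\le\dist(\cdot,N)$. For $|z|\le R$, only scores with $\delta(f)\le R$ contribute to $h(z)$.

The ball of radius $R$ has a $1/n$-net with at most $(3Rn)^m\le\exp(9L)$ points. For each point of the net at which $h>0$, put into $\V_0$ a unit score, of drift at most $R$, attaining the supremum in \eqref{eq:h} to within $1/n$. For $\delta(f)\le R$ we have $\sigma_f\le4\eta$, so that the right side of \eqref{eq:lin} is at most $CmL\sqrt\eps$. Therefore, by Proposition \ref{prop:lin},
\[
|\sqrt W-h(S)|\le CmL\sqrt\eps
\]
on the good event. The sublevel sets of $\dist(\cdot,N)$ are convex. So the theorem will follow from \eqref{eq:BE} once we show that
\begin{equation}\label{eq:hdist}
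\dist(z,N)\le h(z)+CmL\sqrt\eps\qquad\text{for }|z|\le R .
\end{equation}

Let $d=\dist(z,N)>0$, let $u$ be the unit vector pointing from the nearest point of $N$ to $z$, and let $a=\sup_{y\in N}u\cdot y$. Then $d=u\cdot z-a$, and both $a$ and $d$ lie in $[0,R]$. The inequality $u\cdot y\le a$ is a consequence of the consistent system $\beta_f\cdot y\le\delta(f)$, $f\in\U$. By Farkas' lemma, $(u,a)$ therefore lies in the closed convex cone generated by $(0,1)$ and the pairs $(\beta_f,\delta(f))$. Thus there is a finite sum $g$ of scores with $|\beta_g-u|\le\eps'$ and $\delta(g)\le a+\eps'$.

By \eqref{eq:dom}, there is a score $\phi\ge g$. Then $0\le\delta(\phi)\le\delta(g)\le2R$, so that $P|\phi-g|\le2R/\sqrt n$. It follows that
\[
|\beta_\phi-u|\le3R\eps'\qquad\text{and}\qquad\beta_\phi\cdot z-\delta(\phi)\ge d-4R^2\eps'.
\]
If $d\le4R^2\eps'$, then \eqref{eq:hdist} is clear. Otherwise, $f=\phi/\|\phi\|$ has $\delta(f)\le|z|\le R$, and so
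\[
|\beta_f|^2=1-\sigma_f^2-\delta(f)^2/n\ge1-17\eta^2 .
\]
Hence $\|\phi\|=|\beta_\phi|/|\beta_f|\le1+C(R\eps'+\eta^2)$, and
\[
h(z)\ge(d-4R^2\eps')/\|\phi\|\ge d-C(R^2\eps'+R\eta^2).
\]
This gives \eqref{eq:hdist}.
\end{proof}

One consequence is a test for the equality of several Fr\'echet means.

\begin{corollary}\label{cor:k}
Let $W^{(1)},\dots,W^{(k)}$ be the statistics of independent samples from $k$ measures on $X$ with a common Fr\'echet mean, and let $\Delta_1,\dots,\Delta_k$ be their errors in Theorem $\ref{thm:approx}$. Then, for $0<\alpha<1$,
\[
\Prob\Big(\inf_{x\in X}\sum_jW^{(j)}(x)>t_{km,\alpha}\Big)\le\alpha+C\sum_j\Delta_j .
\]
\end{corollary}

\begin{proof}
Evaluate the sum at the common mean. Since $\dist(Z,N)\le|Z|$, every tail probability of the $j$th term exceeds that of $\chi^2_m$ by at most $C\Delta_j$. Replace the terms one at a time by independent $\chi^2_m$ variables.
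\end{proof}

Here singularities do have a cost, since $km$ cannot be reduced to the Euclidean value $(k-1)m$. Indeed, glue $k\ge2$ copies of $\R^m$ at their origins and put a standard Gaussian measure on each. The sum is finite only at the origin, where it converges to $\chi^2_{km}$.

\subsection{The limit for a fixed population}

The limit is governed by the scores for which the inequality $Pf\le0$ is an equality.

\begin{definition}
The critical cone $\K$ of $\mu$ consists of those functions $g$, in the closure of $\{f_v\mid v\in T_{x^*}\}$ in $L^2(\mu)$, for which $Pg=0$.
\end{definition}

If $T_{x^*}$ is locally compact and $\lambda>0$, the closure is unnecessary. For an orthant space, $\K$ is then the image under $v\mapsto f_v$ of the cone of directions in which the Fr\'echet function has zero derivative, denoted by $\K_\mu$ in \cite{BL}.

\begin{theorem}\label{thm:wilks}
Assume that $PD^q<\infty$ for some $q>2$. Then $\K$ is a closed convex cone whose linear span $H$ has dimension at most $m$, and
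\[
W_n(x^*)\buildrel d\over\longrightarrow\|\Pi_\K Z_H\|^2\qquad\text{as }n\to\infty,
\]
where $Z_H$ is standard Gaussian in $H$ and $\Pi_\K$ is the nearest point projection onto $\K$.
\end{theorem}

The limit is a chi-bar-squared distribution, that is, a mixture of $\chi^2_0,\dots,\chi^2_m$ with weights determined by $\K$ (cf.\ \cite{Shapiro}). Note that no second derivative of the Fr\'echet function is involved, so that there is no counterpart of the conditions $(ii)$--$(iv)$ in Theorem 4 of \cite{BL}.

\begin{proof}
Clearly $\K$ is closed and invariant under positive scaling. Let scores $f_j$ and $f_j'$ converge to $g$ and $g'$ in $\K$, and choose scores $\phi_j\ge f_j+f_j'$. Since $P\phi_j\le0$, we have $P|\phi_j-f_j-f_j'|\to0$, so that $\phi_j\to g+g'$ in $L^1$. Choose $K$ with $P(D^21_{\{D>K\}})\le1/2$. From $|\phi_j|\le D\|\phi_j\|$ we get $\|\phi_j\|\le2K\,P|\phi_j|$. The $\phi_j$ are therefore dominated by a multiple of $D$, and converge in $L^2$. Hence $g+g'\in\K$, and $\K$ is convex.

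Take $\eps=\eps_n$ from \eqref{eq:epsq}. For large $n$, let $e^{(n)}$ and $h_n$ be the frame and the function \eqref{eq:h} constructed in the previous proof for the truncated family. The corresponding $\Delta$ and $\eta$ tend to zero, while $R\to\infty$. By Theorem \ref{thm:approx} and \eqref{eq:hdist}, it suffices to show that $h_n(Z)$ converges in distribution to $\|\Pi_\K Z_H\|$.

We regard $L^2(\mu)$ as a subspace of the $L^2$-space of each extension. The unit scores of the truncated family are the functions $\hat f=\tilde f/\|\tilde f\|$, where $f$ is a unit score of $\mu$. By Lemma \ref{lem:trunc},
\begin{equation}\label{eq:hat}
\|\hat f-f\|\le2\sqrt{\eps_n},\qquad\tfrac12\sqrt n\,|Pf|\le\delta(\hat f)\le2\sqrt n\,|Pf| .
\end{equation}
So there are $\kappa_n\to0$ such that every unit score of $\mu$ with $|Pf|\le n^{-1/2}$ lies within $\kappa_n$ of the span of $e^{(n)}$.

This has two consequences. Firstly, every unit vector of $\K$ lies within $\kappa_n$ of that span for all large $n$. Hence $\dim H\le m$. Moreover, the orthogonal projection $Z_n$ of $Z\cdot e^{(n)}$ onto $H$ is a centred Gaussian vector whose covariance tends to the identity. Secondly, any sequence of unit scores with $Pf_j\to0$ is totally bounded since, for each large $n$, all but finitely many of its terms lie within $\kappa_n$ of the unit ball of an $m$-dimensional space. Its limit points are unit vectors of $\K$.

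Now fix $z\in\R^m$, and put
\[
k_n(z)=\sup\{z\cdot P(ge^{(n)})\mid g\in\K,\ \|g\|\le1\}.
\]
For fixed $n$, each unit vector of $\K$ is a limit of unit scores whose drifts tend to zero. So $h_n(z)\ge k_n(z)-2\sqrt{\eps_n}|z|$ by \eqref{eq:hat}. Conversely, if $\hat f$ makes a positive contribution to $h_n(z)$, then $|Pf|\le2|z|/\sqrt n$. By the second consequence above, such $f$, if there are any, lie uniformly within $o(1)$ of the unit vectors of $\K$. Hence $h_n(z)\le k_n(z)+o(1)$. Thus $h_n(Z)-k_n(Z)\to0$, while $k_n(Z)=\|\Pi_\K Z_n\|$ converges in distribution to $\|\Pi_\K Z_H\|$.
\end{proof}

We record some special cases, assuming that $\lambda>0$.

\vskip 6pt
\textit{Case $T_{x^*}=\R^m$}: here $\K=H$ has dimension $m$ and the limit is $\chi^2_m$. The coverage of $\Reg_{n,\alpha}$ tends to $1-\alpha$, so that the critical value in Theorem \ref{thm:cover} cannot be lowered on any $m$-dimensional orthant space.

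\vskip 6pt
\textit{Case of an open book with mass on at least three pages}: $\K$ is a copy of $\R^m$, of $\R^{m-1}$ or of a half-space, giving the limits $\chi^2_m$, $\chi^2_{m-1}$ and their equal mixture that were found in \cite{BLWY}.

\vskip 6pt
\textit{Case of a stratum of co-dimension $l$ in an orthant space}: $\K$ contains the $(m-l)$-dimensional subspace of scores tangent to the stratum, so that the limit is a mixture of $\chi^2_{m-l},\dots,\chi^2_m$. It is $\chi^2_{m-l}$ when $Pf_v<0$ for all $v$ not tangent to the stratum.

\vskip 6pt
The proofs of Theorems \ref{thm:cover}--\ref{thm:wilks} used only that the $f_v$ form a score family, Lipschitz in $v$ with a square integrable constant. The theorems therefore hold for the statistic \eqref{eq:W} in two further settings. For a geometric median $x^*$ in $X$, take $f_v(\xi)=\langle v,\log_{x^*}\xi\rangle/d(x^*,\xi)$ for $\xi\ne x^*$, and $f_v(x^*)=-|v|$. For a Fr\'echet mean $x^*$ in a complete, locally compact geodesic space of dimension at most $m$ with curvature locally bounded above, define $\log_{x^*}$ by any measurable choice of shortest paths. Parts $(i)$ and $(ii)$ of Lemma \ref{lem:cone} are local and remain true. The upper derivative of $\frac12d(\cdot,\xi)^2$ in the direction $v$ is at most $-f_v(\xi)$, by the triangle inequality through a point near $x^*$ on the chosen path, and so $Pf_v\le0$. Thus each Fr\'echet mean is covered, with no assumption on uniqueness or on the cut locus.

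\section{The size of the confidence regions}

We return to Fr\'echet means in the CAT(0)-space $X$. Let $\mu_n$ be the empirical measure, $\hat\xi_n$ its Fr\'echet mean, $d_i=d(\hat\xi_n,\xi_i)$ and $s_n^2=n^{-1}\sum d_i^2$. Write $d_W$ for the $L^1$-Wasserstein distance.

\begin{proposition}\label{prop:diam}
If $W_n(x)\le t$, then $x$ is the Fr\'echet mean of a measure $\nu$ with
\[
d(x,\hat\xi_n)\le d_W(\nu,\mu_n)\le s_n\sqrt{t/n}+(t/n)\max_id_i .
\]
\end{proposition}

The last term is almost surely $o(n^{-1/2})$, so that $\Reg_{n,\alpha}$ has diameter $O(n^{-1/2})$. Suppose also that the mean sticks to a set $Y$, in the sense that $Y$ contains the means of all measures sufficiently close to $\mu$ in $d_W$. Since $d_W(\mu_n,\mu)\to0$, almost surely the whole of $\Reg_{n,\alpha}$ lies in $Y$ for all large $n$.

\begin{proof}
The infimum defining $W_n(x)$ is attained when finite; let $w$ attain it, and let $\nu$ be the re-weighted measure. The first inequality is Theorem 6.3 of \cite{Sturm}. Transporting mass through $\hat\xi_n$ gives $d_W(\nu,\mu_n)\le A/n$, where $A=\sum|w_i-1|d_i$. Since $(w-1)^2/\max\{w,1\}\le2(w-1-\log w)$ for $w>0$, the Cauchy--Schwarz inequality gives
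\[
A^2\le t\sum_i\max\{w_i,1\}\,d_i^2\le t\big(ns_n^2+A\max_id_i\big).
\]
Hence $A\le s_n\sqrt{nt}+t\max_id_i$.
\end{proof}

A finer measure of size is the probability of containing a given false value. The following finite sample bound is in the spirit of the large deviation optimality of Euclidean empirical likelihood \cite{Kitamura}. Write $a(\mu,\nu)=\int\sqrt{d\mu\,d\nu}$ for the Hellinger affinity.

\begin{proposition}\label{prop:power}
Let $\mu$ be supported in a compact set $Y$. For $x\in X$, let $a(x)$ be the supremum of $a(\mu,\nu)$ over the probability measures $\nu$ on $Y$ with Fr\'echet mean $x$, or $0$ if there are none. Then, for samples from $\mu$,
\begin{enumerate}
\item[$(i)$] $\Prob(x\in\Reg_{n,\alpha})\le\exp(t_{m,\alpha}/2)\,a(x)^{2n}$;
\item[$(ii)$] any confidence region with coverage at least $1-\alpha$ under one such $\nu$ contains $x$ with probability at least $1-\alpha-\{1-a(\mu,\nu)^{2n}\}^{1/2}$.
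\end{enumerate}
\end{proposition}

Thus no method that is valid for the measures near $\mu$ can reliably exclude $x$ while $n\{1-a(x)\}$ is small, and $\Reg_{n,\alpha}$ does so once this quantity is large compared with $t_{m,\alpha}$.

\begin{proof}
Part $(ii)$ is the standard bound on the total variation distance between $\mu^n$ and $\nu^n$. For $(i)$, write $f_v=\langle v,\log_x\cdot\,\rangle$ for $v\in T_x$, and fix $c>a(x)^2$. In the space of continuous functions on $Y$, consider the convex cone $\mathcal C$ of functions lying below some $f_v$, and the non-empty open convex set
\[
\mathcal O=\big\{g\mid g>-1,\ P\{1/(1+g)\}<c\big\}.
\]
Suppose that they are disjoint. By the Hahn--Banach theorem, there is a non-zero signed measure $\nu$ on $Y$ that is non-positive on $\mathcal C$ and non-negative on $\mathcal O$. Since $\mathcal C$ contains all non-positive functions, we may take $\nu$ to be a probability measure, and its Fr\'echet mean is $x$ by Lemma \ref{lem:cone}. For positive continuous $\phi$, we have $s\phi-1\in\mathcal O$ whenever $s>P(1/\phi)/c$, and so $P(1/\phi)\int\phi\,d\nu\ge c$. By dominated convergence, this extends to measurable $\phi$ bounded away from $0$ and $\infty$. Take $\phi^2=(p+1/k)/(p'+1/k)$, where $p$ and $p'$ are the densities of $\mu$ and $\nu$ with respect to $\mu+\nu$. Letting $k\to\infty$ gives $a(\mu,\nu)^2\ge c$, a contradiction.

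Hence $\mathcal C$ meets $\mathcal O$, and so some $f_v$ lies in $\mathcal O$. The inequality \eqref{eq:weak} holds at any point $x$, since its proof did not use the sign of $Pf$. By Markov's inequality,
\[
\Prob(W_n(x)\le t)\le\exp(t/2)\,\big[P\{1/(1+f_v)\}\big]^n\le\exp(t/2)\,c^n .
\]
Now let $c$ decrease to $a(x)^2$.
\end{proof}

\end{document}
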